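\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}

\title[Sharp complexity bounds for weak mixing]{Sharp Word Complexity Bounds for Weakly Mixing Subshifts, Rank-One or Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any $f(q)\to\infty$ we show that there is a weakly mixing rank-one subshift whose word complexity satisfies $p(q)<1.5q+f(q)$ for all large $q$, which is best possible. We classify the rank-one subshifts with $\limsup p(q)/q<2$, compute their eigenvalues, and list all the pairs $(\liminf p(q)/q,\limsup p(q)/q)$ that they attain. This answers a question of Creutz in the rank-one case.

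Outside the rank-one class, we show that weak mixing is compatible with $p(q)<1.5q-g(q)$ for every $g(q)=o(q)$, which is again best possible, and that the attainable pairs contain an explicit two-dimensional region.
\end{abstract}

\maketitle

\section*{Introduction}

The word complexity $p(q)$ of a subshift counts its words of length $q$. Morse and Hedlund \cite{MH} showed that an infinite subshift has $p(q)\ge q+1$, and the minimal subshifts meeting this bound code irrational rotations. We are concerned with how many more words are needed for a subshift to carry a nontrivial weakly mixing measure. Throughout, we write
\[
\alpha=\liminf_{q\to\infty}\frac{p(q)}{q},\qquad \beta=\limsup_{q\to\infty}\frac{p(q)}{q}.
\]

Ferenczi \cite{Fe} found a weakly mixing rank-one subshift with $\beta=5/3$. Creutz \cite{Cr1} constructed weakly mixing rank-one subshifts with $\beta<1.5+\epsilon$, and proved that $\limsup\,(p(q)-1.5q)=\infty$ for every rank-one transformation other than an odometer. Creutz and Pavlov then left the rank-one class to obtain a weakly mixing subshift with $\beta=1.5$ and $p(q)-1.5q\to-\infty$ \cite{CP1}. They also proved that minimal subshifts with $\beta<1.5$ have discrete spectrum \cite{CP2}.

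In the rank-one class a gap remained between the examples and the lower bound. We close it. Rank-one subshifts are always taken to have finite measure.

\begin{maintheorem}[Theorem \ref{thm:A}]\label{A}
For every $f(q)\to\infty$ there is a weakly mixing rank-one subshift with $p(q)<1.5q+f(q)$ for all sufficiently large $q$, and $p(q)<q+f(q)$ for infinitely many $q$.
\end{maintheorem}

By \cite[Theorem C]{Cr1}, neither occurrence of $f$ can be replaced by a constant. The subshifts we use belong to the family of \cite{Cr1}, where examples of this complexity are shown to be totally ergodic. What is new is that they are weakly mixing. The opposite was expected: see the remark ending Section 5 of \cite{Cr1}, and the further directions in \cite{Cr2}.

Theorem \ref{A} is part of a complete description of the range $\beta<2$. Call a subshift \textbf{alternating} if it is generated by words
\[
A_{j+1}=(A_j1^{c_j})^{L_j-1}A_j\qquad(j\ge0),
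\]
where $A_0$ is a word on $\{0,1\}$ beginning and ending with $0$, each $L_j\ge2$ is an integer, and $c_j$ alternates between two distinct nonnegative integers.

\begin{maintheorem}[Theorems \ref{thm:structure}, \ref{thm:altcomp} and \ref{thm:eig}]\label{B}
An infinite rank-one subshift has $\beta<2$ if and only if it is alternating. In that case its eigenvalues form a finite cyclic group, so it is weakly mixing if and only if it is totally ergodic.
\end{maintheorem}

Creutz \cite[Question 6.1]{Cr1} asked which pairs $(\alpha,\beta)$ with $\beta<2$ are attained by weakly mixing subshifts, rank-one or not. For rank-one subshifts we give the full answer.

\begin{maintheorem}[Theorem \ref{thm:C}]\label{C}
A pair $(\alpha,\beta)$ with $\beta<2$ is attained by a weakly mixing rank-one subshift if and only if
\[
\alpha=1+\frac1M\qquad\text{and}\qquad\beta=\frac32+\frac1{4m-2}
\]
for some $m,M\in\{2,3,\dots,\infty\}$ with $m\le M$. No infinite rank-one subshift, weakly mixing or not, attains any other pair with $\beta<2$.
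\end{maintheorem}

The pairs with $m<\infty$ were realized in \cite{Fe,Cr1}. The pair $(1,1.5)$ and the completeness of the list are new. In particular no rank-one subshift has $5/3<\beta<2$. The gap ends at $2$, the value for Chacon's subshift \cite{Fe}.

For general subshifts we determine how far below $1.5q$ the complexity can lie.

\begin{maintheorem}[Theorem \ref{thm:D}]\label{D}
For every $g(q)=o(q)$ and every $f(q)\to\infty$ there is an infinite, strictly ergodic, weakly mixing subshift with $p(q)<1.5q-g(q)$ for all sufficiently large $q$, and $p(q)<q+f(q)$ for infinitely many $q$.
\end{maintheorem}

No function $g(q)=\epsilon q$ is possible. Indeed, if $\beta<1.5$, the support of a nonatomic ergodic measure is minimal by \cite{OP}, and so has discrete spectrum by \cite{CP2}.

We also find that, without the rank-one hypothesis, the countable list of Theorem \ref{C} grows into a set with interior. Put
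\[
\beta_*(\alpha)=\frac{3\alpha}{1+\alpha}\quad\text{for }1\le\alpha\le\tfrac54,\qquad
\beta_*(\alpha)=2-\frac{(2-\alpha)^2}{2}\quad\text{for }\tfrac54<\alpha<2.
\]

\begin{maintheorem}[Theorem \ref{thm:E}]\label{E}
Every pair with $1\le\alpha<2$ and $\beta_*(\alpha)\le\beta<2$ is attained by a strictly ergodic weakly mixing subshift.
\end{maintheorem}

So, among nontrivial weakly mixing subshifts with $\beta<2$, the values of $\alpha$ are exactly $[1,2)$ and the values of $\beta$ are exactly $[1.5,2)$. We do not determine all the attainable pairs; Section \ref{S6} says what is left. The set of pairs attained by arbitrary recurrent words was introduced by Heinis \cite{He}; see also \cite{Tu}. Erazo and Moreira \cite{EM} showed that it has nonempty interior, using words in which long constant blocks are inserted in a Cantor-like pattern. Our construction uses a similar device, modified to give minimality and weak mixing.

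The classification rests on a short observation. With two spacer values, a rank-one subshift is the image of a subshift on $\{a,b\}$ containing arbitrarily long pairs of words $WaW$ and $WbW$. These contain all cyclic permutations of $Wa$ and $Wb$. So complexity below $2q$ forces $Wa$ or $Wb$ to be a proper power, and the argument can then be repeated with its root. This takes the place of the case analysis in \cite{Cr1}. For weak mixing, we use that a long periodic word constrains an eigenvalue at all the multiples of its period that fit inside it, and not only at the period.

Section \ref{S2} proves the classification. Sections \ref{S3} and \ref{S4} compute complexity and eigenvalues, and complete the rank-one results. Sections \ref{S5} and \ref{S6} contain the remaining examples and do not depend on Section \ref{S2}.

\section{Definitions and preliminaries}\label{S1}

\subsection{Symbolic dynamics}

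A \textbf{subshift} is a nonempty closed set $X\subseteq\mathcal A^{\Z}$, with $\mathcal A$ finite, that is invariant under the shift $T$. Its \textbf{language} $\Lang(X)$ consists of the finite words occurring in its points, including the empty word. We write $|w|$ for the length of $w$, and $p_X(q)$ or $p(q)$ for the number of words of length $q$ in $\Lang(X)$.

A family of words \textbf{generates} the set of bi-infinite sequences all of whose subwords occur in members of the family. A minimal subshift is generated by any family of arbitrarily long words from its language, and it has no periodic points if it is infinite. A nonempty word is \textbf{primitive} if it is not a proper power. A primitive word of length $\ell$ has $\ell$ distinct cyclic permutations.

A word $w\in\Lang(X)$ is \textbf{right-special} if $wc\in\Lang(X)$ for at least two letters $c$. \textbf{Left-special} is defined symmetrically, and \textbf{bispecial} means both. On two letters, $p(q+1)-p(q)$ is the number of right-special words of length $q$. The \textbf{index} of $w$ is
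\[
\ind(w)=\#\{(c,c'):cwc'\in\Lang(X)\}-\#\{c:cw\in\Lang(X)\}-\#\{c':wc'\in\Lang(X)\}+1 .
\]
It vanishes unless $w$ is bispecial. On any alphabet we have Cassaigne's formula \cite{Ca}
\begin{equation}\label{eq:cass}
p(q+2)-2p(q+1)+p(q)=\sum_{w\in\Lang(X),\ |w|=q}\ind(w).
\end{equation}

\subsection{Substitutions}

A \textbf{substitution} $\pi$ assigns nonempty words to the letters $a$ and $b$. For a subshift $Y$ on $\{a,b\}$, we write $\pi(Y)$ for the subshift of all shifts of images of points of $Y$. We use the following case of a theorem of Berth\'e, Steiner, Thuswaldner and Yassawi \cite[Theorem 3.1]{BSTY}:
\begin{quote}
\emph{A nonperiodic bi-infinite sequence has at most one decomposition into blocks $\pi(a)$ and $\pi(b)$.}
\end{quote}

\begin{lemma}\label{lem:sub}
Let $Y$ be a subshift on $\{a,b\}$ in which both letters occur, and suppose that $X=\pi(Y)$ has no periodic points. Let $\lambda\le\lambda'$ be the lengths of the two words $\pi(a),\pi(b)$. There are a function $P$ and a constant $R$ such that, for all $q,\ell\ge1$,
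\begin{enumerate}
\item[(i)] $p_X(q)\le P(q)\le p_X(q+2R)$;
\item[(ii)] $P(q+1)-P(q)=1+\sum\ind(w)$, summed over the $w\in\Lang(Y)$ with $|\pi(w)|<q$;
\item[(iii)] $P(\ell\lambda')\ge\lambda\,p_Y(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\pi(c)=(c,1)(c,2)\cdots(c,|\pi(c)|)$, a word in new letters, and let $P$ be the complexity of $\tilde X=\tilde\pi(Y)$. Sending $(c,i)$ to the $i$th letter of $\pi(c)$ maps $\tilde X$ onto $X$. This map is injective by the theorem just quoted, so its inverse is a sliding block code of some radius $R$. This gives (i).

We have $P(2)-P(1)=p_Y(2)-2$, which is $1$ plus the index of the empty word in $Y$. A nonempty bispecial word of $\tilde X$ begins and ends at block boundaries, so it is $\tilde\pi(w)$ for some $w\in\Lang(Y)$. Moreover $\tilde\pi(w)$ and $w$ have the same index. Now (ii) follows from \eqref{eq:cass}.

For (iii), take $w\in\Lang(Y)$ of length $\ell$ and $1\le i\le\lambda$. A word of $\tilde X$ of length $\ell\lambda'$ starting at the $i$th letter of an occurrence of $\tilde\pi(w)$ meets all its $\ell$ blocks. So it determines $w$ and $i$.
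\end{proof}

\subsection{Ergodic theory}

A subshift is \textbf{strictly ergodic} if it is minimal and has only one invariant probability measure. By a theorem of Boshernitzan \cite{Bo}, every minimal subshift with $\beta<3$ is strictly ergodic. This covers all our examples, and ergodic properties refer to the unique measure $\mu$.

We write eigenvalues additively: $\theta\in\mathbb R/\Z$ is an \textbf{eigenvalue} if $\varphi\circ T=e^{2\pi i\theta}\varphi$ for some nonzero $\varphi\in L^2(\mu)$. An ergodic system is \textbf{weakly mixing} if it has no nonzero eigenvalue, and \textbf{totally ergodic} if it has no nonzero rational eigenvalue. We write $\|\theta\|$ for the distance from $\theta$ to $\Z$.

\subsection{Rank-one subshifts}

A \textbf{rank-one subshift} is generated by words $B_1=0$ and
\begin{equation}\label{eq:rankone}
B_{n+1}=B_n1^{s_{n,1}}B_n1^{s_{n,2}}\cdots B_n1^{s_{n,r_n}}B_n,\qquad r_n\ge1,\quad s_{n,i}\ge0,
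\end{equation}
subject to the finite measure condition
\begin{equation}\label{eq:finite}
\sum_n\frac{1}{(r_n+1)|B_n|}\sum_{i=1}^{r_n}s_{n,i}<\infty .
\end{equation}
Allowing spacers after the last copy of $B_n$ gives no further subshifts; see \cite[Proposition 2.3]{Cr1}, where this is credited to Danilenko. If the subshift is infinite, then with its empirical measure it is isomorphic to the cutting and stacking transformation with the same parameters; see \cite{AFP} and \cite[Section 1]{Cr1}.

Each $B_n$ lies in the language, begins and ends with $0$, and is a prefix and a suffix of every later $B_m$.

\section{Rank-one subshifts with complexity below $2q$}\label{S2}

\begin{theorem}\label{thm:structure}
Every infinite rank-one subshift with $\beta<2$ is alternating.
\end{theorem}

\subsection{Reduction to two spacer values}

The first step is \cite[Proposition 2.5]{Cr1}; we include its short proof. Put $S_n=\{s_{m,i}:m\ge n,\ 1\le i\le r_m\}$.

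\begin{lemma}\label{lem:two}
If an infinite rank-one subshift has $\beta<2$, then there are $c<c'$ with $S_n=\{c,c'\}$ for all large $n$.
\end{lemma}

\begin{proof}
The sets $S_n$ decrease, and none is a singleton since the subshift is infinite. So it suffices to rule out that every $S_n$ has at least three elements.

Suppose that this happens, and let $t<u$ be the two smallest elements of $S_n$. As $B_n1^s0$ is in the language for every $s\in S_n$, both $B_n1^t$ and $B_n1^u$ are right-special. They differ in the $(t+1)$st letter from the end. Hence there are two right-special words of each length $q$ with $t<q\le|B_n|$, and $p(|B_n|)\ge2(|B_n|-t-1)$. By \eqref{eq:finite} we have $t/|B_n|\to0$. So $\beta\ge2$, a contradiction.
\end{proof}

\subsection{Extracting roots}

Let $Y$ be a subshift on $\{a,b\}$. Call a possibly empty word $W$ a \textbf{hinge} if both $WaW$ and $WbW$ belong to $\Lang(Y)$.

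\begin{proposition}\label{prop:hinge}
Suppose that $Y$ has no periodic points, has arbitrarily long hinges, and satisfies $p_Y(\ell)<2\ell$ for all large $\ell$. Then there are hinges $V_j$, integers $L_j\ge2$ and letters $t_j\ne t_{j+1}$ such that
\[
V_{j+1}=(V_jt_j)^{L_j-1}V_j\qquad(j\ge0).
\]
\end{proposition}

\begin{proof}
Fix $\ell_0$ with $p_Y(\ell)<2\ell$ for $\ell\ge\ell_0$, and let $W$ be a hinge with $\ell=|W|+1\ge\ell_0$. Every cyclic permutation of $Wa$ occurs in $WaW$, and every cyclic permutation of $Wb$ occurs in $WbW$. The two families are disjoint, because their words contain different numbers of $a$'s. If $Wa$ and $Wb$ were both primitive, we would have $p_Y(\ell)\ge2\ell$.

So for some letter $t$ we have $Wt=(Vt)^L$, with $Vt$ primitive and $L\ge2$. Then $W=(Vt)^{L-1}V$. As $V$ is both a prefix and a suffix of $W$, it is a hinge. Choose one such $V$ and call it the parent of $W$.

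This makes the hinges into an infinite forest with finitely many roots, namely the hinges with $|W|+1<\ell_0$. Each $V$ has finitely many children, since $Y$ has no periodic points and so contains only finitely many powers of $Va$ and $Vb$. K\"onig's lemma gives an infinite branch $V_{j+1}=(V_jt_j)^{L_j-1}V_j$, with every $V_jt_j$ primitive. Since $V_{j+1}t_j=(V_jt_j)^{L_j}$ is not primitive, $t_{j+1}\ne t_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

\begin{proof}
Let $X$ be the subshift, and take $c<c'$ from Lemma \ref{lem:two}. Fix $N$ so large that $S_n=\{c,c'\}$ for $n\ge N$ and that $\lambda=|B_N|+c$ and $\lambda'=|B_N|+c'$ satisfy $\beta\lambda'/\lambda<2$. Put $\pi(a)=B_N1^c$ and $\pi(b)=B_N1^{c'}$.

Let $W_N$ be empty. For $n\ge N$, form $W_{n+1}$ from \eqref{eq:rankone} by replacing each $B_n$ with $W_n$, and each $1^{s_{n,i}}$ with $a$ if $s_{n,i}=c$ and with $b$ if $s_{n,i}=c'$. By induction $B_n=\pi(W_n)B_N$.

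Let $Y$ be generated by the $W_n$. Each $W_n$ occurs with bounded gaps in every point, so $Y$ is minimal. Also $X=\pi(Y)$. Thus $X$ is minimal and infinite, and neither $X$ nor $Y$ has periodic points. Each $W_n$ is a hinge, because $S_n=\{c,c'\}$ and $W_n$ is a prefix and a suffix of every later $W_m$. By Lemma \ref{lem:sub},
\[
\lambda\,p_Y(\ell)\le p_X(\ell\lambda'+2R),\qquad\text{so}\qquad\limsup_{\ell\to\infty}\frac{p_Y(\ell)}{\ell}\le\frac{\beta\lambda'}{\lambda}<2 .
\]

Take $V_j,L_j,t_j$ from Proposition \ref{prop:hinge}. Put $A_j=\pi(V_j)B_N$, and define $c_j$ by $\pi(t_j)=B_N1^{c_j}$. Then $A_{j+1}=(A_j1^{c_j})^{L_j-1}A_j$, the $c_j$ alternate between $c$ and $c'$, and $A_0$ begins and ends with $0$. The $A_j$ are arbitrarily long words of $\Lang(X)$, so they generate $X$.
\end{proof}

\section{The complexity of subshifts built from two words}\label{S3}

All our examples come from one construction. The case with only switching steps is a variant of the substitutive structure in \cite{CP1}, where a corresponding complexity formula is proved.

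\begin{definition}
A \textbf{chain} is a sequence of pairs of nonempty words $(x_i,y_i)$, $i\ge0$, with integers $m_i,k_i\ge1$, such that for $z_i=y_i^{m_i}x_i^{k_i}$ either
\[
(x_{i+1},y_{i+1})=(z_i,y_i)\qquad\text{or}\qquad(x_{i+1},y_{i+1})=(y_i,z_i).
\]
We call step $i$ \textbf{holding} in the first case and \textbf{switching} in the second, and we require infinitely many switching steps. The subshift of the chain is the one generated by the $y_i$. We put
\[
\ell_i=(k_i-1)|x_i|,\qquad n_i=\sum_{j<i}m_j|y_j|,\qquad e_i=|x_i|+|y_i|-n_i ,
\]
so that $e_{i+1}=e_i+\ell_i$. The chain is \textbf{separated} if $\ell_i\le m_i|y_i|$ for all $i$, that is, if $n_i+\ell_i\le n_{i+1}$.
\end{definition}

For each $i$, every point of the subshift is a concatenation of $x_i$ and $y_i$, and both words lie in the language. Both $x_{i+1}$ and $y_{i+1}$ begin with $y_i$, so $y_i$ occurs with bounded gaps. Hence the subshift is minimal.

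\subsection{Bispecial words}

\begin{lemma}\label{lem:bisp}
Let $Y'$ be a minimal subshift on $\{a,b\}$ in which both letters occur. Let $\sigma(a)=b^ma^k$ and $\sigma(b)=b$, with $m,k\ge1$. The words of nonzero index in $Y=\sigma(Y')$ are exactly the following:
\begin{itemize}
\item the words $\sigma(w')b^m$ with $w'\in\Lang(Y')$ of nonzero index, whose index is that of $w'$;
\item if $k\ge2$, the empty word, of index $1$, and $a^{k-1}$, of index $-1$.
\end{itemize}
\end{lemma}

\begin{proof}
In $Y$, every maximal run of $a$'s has length $k$, every maximal run of $b$'s has length at least $m$, and $b^{m+1}$ occurs. So the empty word has index $1$ if $k\ge2$, and $0$ if $k=1$. The words $a^j$ with $1\le j\le k-2$ and $b^j$ with $1\le j<m$ each have three two-sided extensions and index $0$. If $k\ge2$, then $a^{k-1}$ extends only to $ba^k$ and $a^kb$, and has index $-1$. The word $a^k$ is not bispecial.

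Let $w$ be any other bispecial word. Then $w$ contains $b$. It must begin and end with $b$, since otherwise the length of its first or last run of $a$'s would determine the adjacent letter. As $aw$ and $wa$ occur, and $w\ne b^j$ for $j<m$, it begins and ends with $b^m$. So $w=\sigma(w')b^m$ for a unique $w'$.

A letter $b$ belongs to a block $\sigma(a)$ exactly when one of the next $m$ letters is $a$. So every occurrence of a word $\sigma(w')b^m$ comes from an occurrence of $w'$ in $Y'$. Now $\sigma(c)$ ends with $c$, and the image of a right-infinite sequence beginning with $c'$ begins with $b^mc'$. Therefore $c\,\sigma(w')b^m\,c'\in\Lang(Y)$ if and only if $cw'c'\in\Lang(Y')$, and the indices agree.
\end{proof}

\subsection{The complexity function}

\begin{proposition}\label{prop:chain}
Let $X$ be the subshift of a separated chain. Suppose that $X$ is infinite, which is automatic if $x_0$ and $y_0$ are distinct letters. Then
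\[
p(q)=q+F(q)+O(1),\qquad\text{where }F(q)=e_i+\min(q-n_i,\ell_i)\text{ for }n_i\le q\le n_{i+1}.
\]
Consequently $X$ is strictly ergodic, and
\begin{equation}\label{eq:ab}
\alpha=1+\liminf_{i\to\infty}\frac{e_i}{n_i},\qquad\beta=1+\limsup_{i\to\infty}\frac{e_{i+1}}{n_i+\ell_i}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y_i$ be the subshift of the chain that starts from $(a,b)$ and performs steps $i,i+1,\dots$. Then $X=\pi(Y_0)$, where $\pi(a)=x_0$ and $\pi(b)=y_0$. Also $Y_i=\sigma_i(Y_{i+1})$, where $\sigma_i$ is the substitution of Lemma \ref{lem:bisp} with parameters $m_i,k_i$. At a switching step, the letters of $Y_{i+1}$ are interchanged first. The composition $\pi\sigma_0\cdots\sigma_{i-1}$ sends $a$ to $x_i$ and $b$ to $y_i$.

Apply Lemma \ref{lem:bisp} repeatedly. Since $w'$ is shorter than $\sigma(w')b^m$, every word of nonzero index in $Y_0$ descends from the empty word or from $a^{k_i-1}$ in some $Y_i$ with $k_i\ge2$. Passing from $Y_{j+1}$ to $Y_j$ adds $m_j|y_j|$ to the length of the image in $X$. So each such $i$ contributes one word $w$ of index $1$ with $|\pi(w)|=n_i$, and one of index $-1$ with $|\pi(w)|=n_i+\ell_i$.

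If $x_0,y_0$ are distinct letters, \eqref{eq:cass} now gives $p(q+1)-p(q)\ge1$ for all $q$, so $X$ is infinite. In general, Lemma \ref{lem:sub}(ii) gives
\[
P(q+1)-P(q)=1+\#\{i:n_i<q\le n_i+\ell_i\}.
\]
These intervals are disjoint, so $P(q)=q+F(q)+O(1)$. The increments of $P$ are at most $2$, so Lemma \ref{lem:sub}(i) gives $p=P+O(1)$. In particular $\beta\le2$, and $X$ is strictly ergodic.

Finally, $F(q)/q$ is monotone on $[n_i,n_i+\ell_i]$ and decreasing on $[n_i+\ell_i,n_{i+1}]$, which gives \eqref{eq:ab}.
\end{proof}

\subsection{Alternating subshifts}

For an alternating subshift put $h_j=|A_j|$. The next formula extends the one for the examples of \cite[Section 4]{Cr1}. It also parallels the formula for simple Toeplitz subshifts \cite{Se}, of which alternating subshifts are substitutive images.

\begin{theorem}\label{thm:altcomp}
An alternating subshift is an infinite, strictly ergodic, rank-one subshift, and
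\[
p(q)=O(1)+\begin{cases}2q-h_j+h_{j-1}&\text{for }h_j\le q\le 2h_j-h_{j-1},\\ q+h_j&\text{for }2h_j-h_{j-1}\le q\le h_{j+1}.\end{cases}
\]
With $m=\liminf L_j$ and $M=\limsup L_j$, we have $\alpha=1+\frac1M$ and $\beta=\frac32+\frac1{4m-2}$.
\end{theorem}

\begin{proof}
Either $A_0=0$ or $A_0$ can serve as $B_2$ in \eqref{eq:rankone}. The spacers are bounded, so \eqref{eq:finite} holds. The words $A_j1^{\min(c_0,c_1)}$ are right-special, so the subshift is infinite.

Put $y_j=A_j1^{c_j}$ and $x_0=A_01^{c_1}$. Then $y_1=y_0^{L_0-1}x_0$. For $j\ge1$, since $c_{j+1}=c_{j-1}$,
\[
y_{j+1}=y_j^{L_j-1}A_j1^{c_{j-1}}=y_j^{L_j-1}y_{j-1}^{L_{j-1}} .
\]
This is a chain with only switching steps, in which $m_j=L_j-1$, $k_0=1$ and $k_j=L_{j-1}$. Since $(L_j-1)|y_j|=h_{j+1}-h_j$, we get for $j\ge1$
\[
n_j=h_j-h_0,\qquad\ell_j=h_j-h_{j-1},\qquad e_j=h_{j-1}+O(1).
\]
The chain is separated because $h_{j+1}\ge2h_j$. Now apply Proposition \ref{prop:chain}, and note that $h_{j+1}/(L_jh_j)\to1$.
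\end{proof}

On $[h_j,h_{j+1}]$, the maximum of $p(q)-1.5q$ is therefore
\begin{equation}\label{eq:max}
\tfrac12h_{j-1}+O(1).
\end{equation}
Together with Theorem \ref{thm:structure}, this reproves that $\limsup\,(p(q)-1.5q)=\infty$ for infinite rank-one subshifts.

\section{Weak mixing}\label{S4}

\subsection{Periodic words and eigenvalues}

We begin with a quantitative form of the argument usually given for Chacon's transformation.

\begin{lemma}\label{lem:period}
Let $\theta$ be an eigenvalue of an ergodic measure $\mu$ on a subshift $X$, and let $\delta>0$. Let $v_j$ be words with $|v_j|\to\infty$. Suppose that for all large $j$:
\begin{itemize}
\item $v_j$ has a period $H_j$ with $|v_j|\ge\frac32H_j$;
\item in every point of $X$, some disjoint occurrences of $v_j$ cover a set of lower density at least $\delta$.
\end{itemize}
Then $\dfrac{|v_j|}{H_j}\,\|\theta H_j\|\to0$.
\end{lemma}

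\begin{proof}
Let $\varphi$ be an eigenfunction with $|\varphi|=1$. Given $\epsilon>0$, choose a function $\psi$ of the coordinates in some interval $[-R,R]$ with $\|\varphi-\psi\|_2<\epsilon$.

Put $J_j=\lfloor2|v_j|/(3H_j)\rfloor\ge1$. For $1\le r\le J_j$, let $G$ be the set of $\omega\in X$ such that $\omega$ and $T^{rH_j}\omega$ agree on $[-R,R]$. While passing through an occurrence of $v_j$, an orbit visits $G$ at least $|v_j|/3-2R$ times. By the ergodic theorem, $\mu(G)\ge\delta/4$ for large $j$, uniformly in $r$. Since $\psi\circ T^{rH_j}=\psi$ on $G$,
\[
|e^{2\pi i\theta rH_j}-1|\,\mu(G)^{1/2}\le2\epsilon .
\]
Hence $\max_{1\le r\le J_j}\|r\theta H_j\|\to0$. Once this maximum is below $1/4$, induction on $r$ gives $\|r\theta H_j\|=r\|\theta H_j\|$ for $r\le J_j$. So $J_j\|\theta H_j\|\to0$, and $J_j\ge|v_j|/(3H_j)$.
\end{proof}

\subsection{Weak mixing for rank-one subshifts}

For an alternating subshift put $d=|c_0-c_1|$ and $H_j=h_j+c_j$. Then
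\begin{equation}\label{eq:H}
H_{j+1}=L_jH_j\pm d .
\end{equation}
So each $\gcd(H_j,d)$ divides the next, and this sequence is eventually equal to some divisor $d_\infty$ of $d$.

\begin{theorem}\label{thm:eig}
The eigenvalues of an alternating subshift are exactly the multiples of $1/d_\infty$. In particular it is weakly mixing if and only if it is totally ergodic, and this is always the case when $d=1$.
\end{theorem}

\begin{proof}
Let $\theta$ be an eigenvalue. The word $A_{j+1}$ has period $H_j$ and length $L_jH_j-c_j$, which is at least $\frac34L_jH_j$ for large $j$. Every point consists of copies of $A_{j+1}$ separated by gaps of length $c_0$ or $c_1$. So Lemma \ref{lem:period} gives $L_j\|\theta H_j\|\to0$. By \eqref{eq:H},
\[
\|\theta d\|\le\|\theta H_{j+1}\|+L_j\|\theta H_j\|\to0 ,
\]
so $\theta d\in\Z$. As $\theta$ is rational and $\|\theta H_j\|\to0$, also $\theta H_j\in\Z$ for large $j$. Hence $\theta d_\infty\in\Z$.

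Conversely, fix $j$ with $d_\infty\mid H_j$. Each point $\omega$ decomposes uniquely into blocks $A_j1^{c_0}$ and $A_j1^{c_1}$, and both lengths are multiples of $d_\infty$. So all the blocks begin in a single residue class $r(\omega)$ modulo $d_\infty$. Then $e^{-2\pi i\,r(\omega)/d_\infty}$ is an eigenfunction with eigenvalue $1/d_\infty$.
\end{proof}

This completes the proof of Theorem \ref{B}. The examples $B_{n+1}=((B_n1)^{\gamma_n}B_n)^{L_n}$ of \cite{Cr1} are alternating with $d=1$. So they are all weakly mixing, whether or not $\gamma_n$ is bounded.

\begin{theorem}\label{thm:A}
For every $f(q)\to\infty$ there is a weakly mixing rank-one subshift with $p(q)<1.5q+f(q)$ for all large $q$, and $p(q)<q+f(q)$ infinitely often.
\end{theorem}

\begin{proof}
Take $A_0=0$, $c_0=1$ and $c_1=0$. Given $h_j$, choose $L_j$ so large that $f(q)>2h_j$ for all $q\ge h_{j+1}$. The subshift is weakly mixing by Theorem \ref{thm:eig}. For large $j$ and $h_j\le q\le h_{j+1}$, \eqref{eq:max} gives $p(q)-1.5q<2h_{j-1}<f(q)$. Likewise $p(h_j)-h_j=h_{j-1}+O(1)<f(h_j)$.
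\end{proof}

\begin{theorem}\label{thm:C}
The pairs $(\alpha,\beta)$ with $\beta<2$ attained by infinite rank-one subshifts are exactly $\bigl(1+\frac1M,\frac32+\frac1{4m-2}\bigr)$ for $m,M\in\{2,3,\dots,\infty\}$ with $m\le M$. Each is attained by a weakly mixing one.
\end{theorem}

\begin{proof}
No other pair occurs, by Theorems \ref{thm:structure} and \ref{thm:altcomp}. For the converse, take $d=1$ and any sequence with $\liminf L_j=m$ and $\limsup L_j=M$.
\end{proof}

\begin{remark}
If $L_j\to\infty$ along a subsequence, then along it the sets $G$ in the proof of Lemma \ref{lem:period}, with $v_j=A_{j+1}$ and $r=1$, have measure tending to $1$. So an infinite rank-one subshift with $\alpha=1$ and $\beta<2$ is rigid. Thus $\epsilon$ cannot be removed from the mildly mixing examples of \cite[Theorem E]{Cr1}, which have $\alpha<1+\epsilon$ and $\beta<1.5+\epsilon$.
\end{remark}

\subsection{Weak mixing for chains}

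The following criterion develops the idea of \cite[Section 4]{CP1}: eigenvalues are excluded when the substitutions contract too little. Let $u_0,u_1,\dots$ be the successive distinct values of $y_i$ in a chain, and from now on put $H_t=|u_t|$.

\begin{proposition}\label{prop:wm}
Consider a separated chain starting from two distinct letters, with $k_i\ge2$ for all $i\ge1$ and $m_i\ge2$ at every switching step. Suppose that there are positive integers $\kappa_t$ such that
\[
\gcd(H_t,H_{t+1})=1\qquad\text{and}\qquad H_{t+1}\equiv\kappa_tH_{t-1}\pmod{H_t}\qquad(t\ge1).
\]
Suppose also that the numbers $\rho_t=\kappa_tH_{t-1}/H_t$ are bounded, and that $\rho_1\cdots\rho_t$ does not tend to $0$. Then the subshift of the chain is weakly mixing.
\end{proposition}

\begin{proof}
Let $\theta\in\mathbb R$ represent an eigenvalue. For $i\ge1$ we have $k_i|x_i|\le2\ell_i\le2m_i|y_i|$, so $y_i^{m_i}$ makes up at least a third of $z_i$.

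Let $i\ge1$ be the switching step at which $y_i=u_t$ and $z_i=y_{i+1}=u_{t+1}$. Every point is a concatenation of $y_{i+1}$ and $z_{i+1}$. So disjoint copies of $u_{t+1}$ cover a set of lower density at least $1/3$, and copies of its prefix $u_t^{m_i}$ cover at least $1/9$. Since $H_{t+1}\le3m_iH_t$, Lemma \ref{lem:period} gives
\[
\frac{H_{t+1}}{H_t}\,\|\theta H_t\|\to0 .
\]

Write $\theta H_t=N_t+\delta_t$ with $N_t\in\Z$ and $|\delta_t|=\|\theta H_t\|$, and put
\[
\Delta_t=N_tH_{t+1}-N_{t+1}H_t=\delta_{t+1}H_t-\delta_tH_{t+1}.
\]
Then $\Delta_t/H_t\to0$. Modulo $H_t$ we have $\Delta_t\equiv N_t\kappa_tH_{t-1}\equiv-\kappa_t\Delta_{t-1}$. So
\[
\frac{\Delta_t+\kappa_t\Delta_{t-1}}{H_t}=\frac{\Delta_t}{H_t}+\rho_t\frac{\Delta_{t-1}}{H_{t-1}}
\]
is an integer tending to $0$. Therefore $|\Delta_t|/H_t=\rho_t|\Delta_{t-1}|/H_{t-1}$ for all large $t$.

As $\rho_1\cdots\rho_t$ does not tend to $0$, this forces $\Delta_t=0$ for large $t$. By coprimality $H_t$ then divides $N_t$, and $\theta=\lim N_t/H_t$ is an integer.
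\end{proof}

\section{Weakly mixing subshifts with complexity below $1.5q$}\label{S5}

Fix a bounded sequence $\tau_j\ge1-2^{-j}$, $j\ge1$. We build a chain from $(x_0,y_0)=(a,b)$, with $k_0=1$ and only switching steps. Thus $H_j=|y_j|$ and
\[
H_{j+1}=m_jH_j+k_jH_{j-1},\qquad H_{-1}=H_0=1 .
\]

In round $j\ge1$ we choose $k_j$ and $m_{j-1}$ together. The numbers $H_{j-1}$, $n_{j-1}$, $\ell_{j-1}$ and $e_j$ are already fixed at that point. Let $k_j>H_{j-1}$ be a prime, and choose
\[
m_{j-1}\in\{\lceil k_j/\tau_j\rceil,\ \lceil k_j/\tau_j\rceil+1\}
\]
so that $k_j$ does not divide $H_j$. This is possible because the two candidates for $H_j$ differ by $H_{j-1}$. If $k_j\to\infty$ with the earlier choices fixed, then $m_{j-1}\to\infty$, $n_j\to\infty$, and
\begin{equation}\label{eq:lim}
\frac{k_jH_{j-1}}{H_j}\to\tau_j,\qquad\frac{e_j}{n_j}\to0,\qquad\frac{e_{j+1}}{n_j+\ell_j}\to\frac{\tau_j}{1+\tau_j}.
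\end{equation}
We always take $k_j$ so large that $m_{j-1}\ge\max(2,\ell_{j-1})$ and that each quantity in \eqref{eq:lim} is within $4^{-j}$ of its limit.

\begin{proposition}\label{prop:one}
The resulting subshift is infinite, strictly ergodic and weakly mixing. It has $\alpha=1$ and $\beta=1+\limsup\tau_j/(1+\tau_j)$.
\end{proposition}

\begin{proof}
The chain is separated, so Proposition \ref{prop:chain} gives everything except weak mixing. By induction, $\gcd(H_{j+1},H_j)=\gcd(k_jH_{j-1},H_j)=1$. With $\kappa_j=k_j$, the $\rho_j$ are bounded and exceed $1-2^{-j}-4^{-j}$. So their partial products stay away from $0$, and Proposition \ref{prop:wm} applies.
\end{proof}

\begin{theorem}\label{thm:D}
For every $g(q)=o(q)$ and $f(q)\to\infty$ there is an infinite, strictly ergodic, weakly mixing subshift with $p(q)<1.5q-g(q)$ for all large $q$, and $p(q)<q+f(q)$ infinitely often.
\end{theorem}

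\begin{proof}
Take $\tau_j=1-2^{-j}$, so that $\tau_j/(1+\tau_j)<\frac12-2^{-j-2}$. In round $j$, take $k_j$ so large that also
\[
\frac{e_{j+1}}{n_j+\ell_j}<\frac12-2^{-j-2},\qquad f(n_j)>e_j+j,\qquad g(q)+j<2^{-j-2}q\ \text{ for all }q\ge n_j .
\]
On $[n_j,n_{j+1}]$, the ratio $F(q)/q$ is largest at $n_j$ or at $n_j+\ell_j$. So it is at most $\frac12-2^{-j-2}$, and on this interval
\[
p(q)\le1.5q-2^{-j-2}q+O(1)<1.5q-g(q)-j+O(1).
\]
Also $p(n_j)=n_j+e_j+O(1)<n_j+f(n_j)-j+O(1)$. The implied constants do not depend on $j$, so both claims follow.
\end{proof}

\section{Attaining specific complexities}\label{S6}

\begin{theorem}\label{thm:E}
Every pair with $1\le\alpha<2$ and $\beta_*(\alpha)\le\beta<2$ is attained by a strictly ergodic weakly mixing subshift.
\end{theorem}

If $\alpha=1$, apply Proposition \ref{prop:one} with $\tau_j=(\beta-1)/(2-\beta)\ge1$. So assume $\alpha>1$, and put $\xi=\alpha-1$, $\eta=\beta-1$ and
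\[
\tau=\frac{\eta-\xi}{(1-\eta)(1+\xi)},\qquad
\gamma=\tau+\frac{\xi}{1+\xi}=\frac{\eta(1-\xi)}{(1-\eta)(1+\xi)},\qquad
\Lambda=\frac{2\eta-1}{\xi}-(2-\eta).
\]

\begin{lemma}\label{lem:ineq}
We have $\eta\ge\frac12$, $\tau\ge1$, $\Lambda\ge0$, $\tau(1-\xi)>\xi$ and $\Lambda\gamma\ge3\eta-2$.
\end{lemma}

\begin{proof}
Each of $\tau\ge1$ and $\Lambda\ge0$ is equivalent to $\eta\ge(1+2\xi)/(2+\xi)$, that is, to $\beta\ge3\alpha/(1+\alpha)$. This inequality implies $\eta\ge\frac12$.

Suppose $\xi\le\frac14$. Then $\tau\ge1$ by hypothesis, so $\tau(1-\xi)>\xi$ and $\gamma\ge1$. The last inequality is clear if $\eta\le\frac23$. Otherwise $\Lambda\ge4(2\eta-1)-(2-\eta)=3(3\eta-2)$.

Suppose $\xi>\frac14$. Put $u=1-\eta$ and $w=1-\xi$, so that the hypothesis reads $w^2\ge2u$. The inequality $\tau(1-\xi)>\xi$ rearranges to $w^2>u(1+\xi^2)$, which holds. Also
\[
w\xi\Lambda=w^2-u(2+\xi)(1-\xi)\ge u\xi(1+\xi).
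\]
Hence $\Lambda>0$ and $\Lambda\gamma\ge\eta\ge3\eta-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E} for $\alpha>1$]
We build a chain from $(a,b)$ in stages. Stage $t\ge1$ starts at an index $i$ with $(x_i,y_i)=(u_{t-1},u_t)$, where
\begin{equation}\label{eq:inv}
H_t\text{ is odd},\qquad\gcd(H_{t-1},H_t)=1,\qquad H_t\ge H_{t-1}^3,\qquad\xi n_i\le e_i<\xi(n_i+2H_{t-1}).
\end{equation}
We will be free to make $H_t/H_{t-1}$ as large as we like, and we make it tend to infinity. Below, $o(1)$ denotes a quantity bounded by a function of $H_t/H_{t-1}$ that depends only on $\xi,\eta$ and tends to $0$.

To begin, let step $0$ be switching with $k_0$ large, so that $e_1=k_0+1$. Choose $m_0\in\{\lfloor e_1/\xi\rfloor-1,\lfloor e_1/\xi\rfloor\}$ so that $H_1=m_0+k_0$ is odd. Then $m_0\ge k_0>\ell_0$, and \eqref{eq:inv} holds for $t=1$.

\medskip
\emph{The steps of stage $t$.} There is an opening step with $k_i=K_t$, followed by $J_t$ doubling steps with $k_i=2$. The last of these is switching and all the others are holding. So $|y_i|=H_t$ throughout the stage.

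Let $K_t$ be one of the first two primes above $\tau H_t/H_{t-1}$. Their product exceeds $H_t$ by \eqref{eq:inv}, so we may assume $K_t\nmid H_t$. By the prime number theorem, $K_tH_{t-1}=(\tau+o(1))H_t$.

At each step, $e_{i+1}=e_i+\ell_i$ does not depend on $m_i$. We let $m_i$ be the largest integer with $\xi n_{i+1}\le e_{i+1}$, so that
\begin{equation}\label{eq:greedy}
e_{i+1}/\xi-H_t<n_{i+1}\le e_{i+1}/\xi .
\end{equation}
At the last step only, we subtract $1$ from $m_i$ if it is even. There \eqref{eq:greedy} holds with $2H_t$ in place of $H_t$.

Since $H_t$ is odd, there are arbitrarily large $J_t$ with $2^{J_t}\equiv2\pmod{H_t}$. We choose one of these. As $|x_i|$ at least doubles at each doubling step that is holding, a large choice makes both $H_{t+1}$ and the last $\ell_i$ as large as we wish.

\medskip
\emph{The chain is separated.} At the opening step $\ell_i=(\tau+o(1))H_t$, and at the doubling steps $\ell_i=|x_i|$ is larger. Since $\xi n_i\le e_i$, Lemma \ref{lem:ineq} gives
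\[
\frac{e_{i+1}}{\xi}-(n_i+\ell_i)\ge\frac{1-\xi}{\xi}\,\ell_i>H_t ,
\]
provided $H_t/H_{t-1}$ is large enough. By \eqref{eq:greedy}, $n_{i+1}>n_i+\ell_i$. In particular $m_i\ge1$, so the step is legitimate. At the last step, a large $J_t$ makes the middle term exceed $2H_t$ and makes $\ell_i\ge2H_t$. So the same conclusion holds there, with $m_i\ge2$.

\medskip
\emph{The next stage can start.} At the last step $H_{t+1}=m_iH_t+2|x_i|$, which is odd. Following the lengths through the stage gives
\begin{equation}\label{eq:cong}
H_{t+1}\equiv2^{J_t}K_tH_{t-1}\equiv2K_tH_{t-1}\pmod{H_t},
\end{equation}
so $\gcd(H_t,H_{t+1})=1$. The rest of \eqref{eq:inv} for $t+1$ follows from \eqref{eq:greedy} and the size of $J_t$.

\medskip
\emph{Complexity.} We have $e_i/n_i\ge\xi$ for all $i\ge1$. At the opening step $n_i+e_i=H_t+H_{t-1}$, so \eqref{eq:inv} gives
\[
n_i=\Bigl(\frac1{1+\xi}+o(1)\Bigr)H_t,\qquad e_i=\Bigl(\frac{\xi}{1+\xi}+o(1)\Bigr)H_t .
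\]
Hence $\liminf e_i/n_i=\xi$. At the same step $e_{i+1}=(\gamma+o(1))H_t$ and $n_i+\ell_i=(\gamma/\eta+o(1))H_t$, so $e_{i+1}/(n_i+\ell_i)=\eta+o(1)$.

At a doubling step we have $\ell_i=|x_i|=n_i+e_i-H_t$ and $e_i\ge(\gamma+o(1))H_t$. Also $n_i>e_i/\xi-H_t$, by \eqref{eq:greedy} for the previous step. So by Lemma \ref{lem:ineq},
\begin{align*}
\eta(n_i+\ell_i)-e_{i+1}&=(2\eta-1)n_i-(2-\eta)e_i+(1-\eta)H_t\\
&\ge\Lambda e_i-(3\eta-2)H_t\ \ge\ -o(1)H_t .
\end{align*}
As $n_i\ge(\frac1{1+\xi}+o(1))H_t$, this gives $e_{i+1}/(n_i+\ell_i)\le\eta+o(1)$. By Proposition \ref{prop:chain}, the subshift is strictly ergodic and attains the pair $(1+\xi,1+\eta)$.

\medskip
\emph{Weak mixing.} By \eqref{eq:cong} we may take $\kappa_t=2K_t$ in Proposition \ref{prop:wm}. Then $\rho_t\to2\tau\ge2$, so the subshift is weakly mixing.
\end{proof}

Theorem \ref{thm:C} settles the rank-one case of \cite[Question 6.1]{Cr1}, and Theorem \ref{thm:E} settles the general case when $\alpha=1$ or $\beta\ge\beta_*(\alpha)$. Any attainable pair with $\beta<2$ satisfies $\beta\ge1.5$ by \cite{CP2} and $\beta\ge3-2/\alpha$ by \cite{He}. We leave open the range in between.

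\begin{question}
Which pairs with $1<\alpha<2$ and $\max(1.5,\,3-2/\alpha)\le\beta<\beta_*(\alpha)$ are attained by weakly mixing subshifts?
\end{question}

Theorem \ref{thm:C} supplies infinitely many such pairs, for instance those with $m=M<\infty$. Not every pair in this range occurs, since Ferenczi's pair $(3/2,5/3)$ is isolated even among the pairs attained by arbitrary recurrent words \cite{Tu}.

\end{document}
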